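\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\ZZ{\mathbb{Z}}
\def\wZZ{\widetilde{\mathbb{Z}}}
\def\bCM{\mathbf{ComMon}}
\def\bCA{\mathbf{ComAlg}}
\def\bC{\mathbf{C}}
\def\Hom{\mathrm{Hom}}
\def\ch{\mathrm{ch}\,}
\def\Ab{\mathrm{Ab}}
\def\id{\mathrm{id}}
\def\tensor{\otimes}
\def\iso{\cong}

\begin{document}

\title[The Quillen cohomology of commutative monoids]
{The Quillen cohomology of commutative monoids by an explicit retraction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Agrawalla, Khlaif and Miller identified the Quillen homology and cohomology
of a commutative monoid with those of its graded monoid ring. We give an
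elementary proof of their theorem. The linearized cotriple resolution of the
monoid is a retract of the cotriple resolution of the ring, by a linear
substitution of variables, and a telescoping sum shows that the retraction
induces a chain homotopy equivalence. The comparison uses neither a model
structure nor the acyclicity of either resolution.
\end{abstract}

\maketitle

Jon Beck \cite{beck} and Daniel Quillen \cite{quillen} showed how to attach
cohomology groups to an algebraic structure of almost any kind: resolve it by
free objects and take derivations. For commutative rings the outcome is
Andr\'e-Quillen cohomology \cite{andre,quillen-com-alg}. For commutative
monoids it is the theory studied by Pierre Grillet
\cite[Ch.~XII]{grillet-01}.

Kurdiani and Pirashvili \cite[\S3.2]{kurdiani-pirashvili} noticed that a
commutative monoid $X$ and its monoid ring have the same homology and
cohomology with coefficients in a module over the ring. Agrawalla, Khlaif and
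Miller \cite[Theorem 5.2]{akm} reached arbitrary coefficients by keeping
track of the $X$-grading on the monoid ring. With $\wZZ X$ denoting this
graded ring, they proved that
\[
HQ^*_{CM}(X;N)\iso HQ^*_{CA}(\wZZ X;N)
\]
for every Beck module $N$, along with the corresponding statements in
homology. Graded rings and modules also appear in Grillet's
\cite{grillet-multi}, as ``multirings'' and ``multimodules.''

Each side is the cohomology of a definite complex, built from a cotriple
resolution, and the task is to compare the two complexes. The proof in
\cite{akm}, like the one in \cite{kurdiani-pirashvili}, does this in a model
category of simplicial rings. It uses that the resolution of $X$ is weakly
equivalent to $X$, that linearization preserves weak equivalences, that almost
free simplicial algebras are cofibrant, and that any two cofibrant
replacements have equivalent abelianizations. Frankland \cite{frankland} gives
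a general theory of such comparisons.

We replace these four ingredients by a formula. One resolution begins with
the polynomial ring on the elements of a monoid, and the other with the
polynomial ring on all homogeneous elements of its monoid ring. The first ring
sits inside the second, and the substitution
\[
\Big[\sum c_y\,y\Big]\longmapsto\sum c_y\,[y]
\]
is a retraction onto it. Since this retraction is natural, it can be iterated,
and one resolution becomes a retract of the other. It then suffices to know
that a self-map of a cotriple resolution covering the identity is homotopic to
the identity. Beyond the theorem itself, this yields a natural chain-level
inverse and a natural homotopy.

The homotopy we use is a known one. It is recorded by Goedecke and Van der
Linden \cite[remark following Lemma 4.2]{gvdl}, in their extension of Barr and
Beck's comparison \cite{barr-beck} of cotriples having the same projectives.
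These two papers are the closest to ours in method. What we add is the
observation that the substitution above supplies the comparison maps outright,
so that no general comparison theorem is needed.

The definitions and the homotopy occupy \S1. In \S2 we describe the two
cotriples and construct the retraction. In \S3 we match up the coefficients
and deduce the theorem.

\section{Cotriples and Quillen homology}

A cotriple $(S,\epsilon,\delta)$ on a category $\bC$ assigns to each object
$B$ a simplicial object $S_\bullet B$ in $\bC/B$, with $S^{n+1}B$ in dimension
$n$ and
\[
d_j=S^j\epsilon S^{n-j}\,,\quad s_j=S^j\delta S^{n-j}\,,\quad 0\leq j\leq n\,.
\]
We place $B$ in dimension $-1$ and count the augmentation $d_0:SB\to B$ among
the faces. If $E$ is a functor from $\bC/B$ to an abelian category, we write
$\ch ES_\bullet B$ for the complex with $ES^{n+1}B$ in degree $n\geq0$ and
differential $\partial=\sum(-1)^jEd_j$.

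A {\em Beck module} over $B$ is an abelian group object in $\bC/B$, and
{\em abelianization} $\Ab_B$ is the left adjoint of the forgetful functor from
Beck modules to $\bC/B$. In the next definition $\bC$ is the category of
commutative monoids or of graded commutative rings, and $SB$ is the free object
on the underlying set or graded set of $B$. We mark the two cases by $CM$ and
$CA$. Right modules and tensor products are recalled in \S3.

\begin{definition}\label{def-hq}
Put $C(B)=\ch\Ab_BS_\bullet B$. For a right module $M$ and a Beck module $N$,
the {\em Quillen homology and cohomology} of $B$ are
\begin{gather*}
HQ_n(B)=H_n(C(B))\,,\quad HQ_n(B;M)=H_n(M\tensor_BC(B))\,,\\
HQ^n(B;N)=H^n(\Hom_B(C(B),N))\,.
\end{gather*}
\end{definition}

These are the formulas of \cite[\S1, \S3]{akm}, and $C(X)$ and $C(\wZZ X)$ are
exactly the complexes compared there. They agree with the definition by model
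categories because, in any many-sorted variety of algebras, $S_\bullet B\to B$
is a cofibrant replacement \cite[p.~69]{quillen-com-alg}. This standard fact
reconciles two definitions within a single category, and it plays no part in
the arguments below.

\begin{lemma}[cf.\ \cite{gvdl}]\label{homotopy}
Let $S$ be a cotriple on a category $\bC$. Suppose that maps
$f_n:S^{n+1}B\to S^{n+1}B$, $n\geq-1$, commute with the faces and that
$f_{-1}=\id$. Then for any functor $E$ from $\bC/B$ to an abelian category,
$Ef$ is chain homotopic to the identity of $\ch ES_\bullet B$.
\end{lemma}

\begin{proof}
The self-maps $f_n^i=S^if_{n-i}$ of $S^{n+1}B$, $0\leq i\leq n+1$, run from
$f^0_n=f_n$ to $f_n^{n+1}=\id$. They satisfy
\[
d_jf^i_n=\begin{cases}
f^{i-1}_{n-1}d_j & \text{for $j<i$, by naturality of $\epsilon$,}\\
f^i_{n-1}d_j & \text{for $j\geq i$, since $f$ commutes with faces.}
\end{cases}
\]
In particular they are maps over $B$. Put $h^i_n=f^{i+1}_{n+1}s_i$ for
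$0\leq i\leq n$. The simplicial identities for $d_js_i$ give
\[
d_jh^i_n=\begin{cases}
h^{i-1}_{n-1}d_j & \text{for $j<i$,}\\
f^j_n & \text{for $j=i,\,i+1$,}\\
h^i_{n-1}d_{j-1} & \text{for $j>i+1$.}
\end{cases}
\]
Let $k_n=\sum_i(-1)^iEh^i_n$ and $k_{-1}=0$. In $\partial k_n$, the terms of
the first and third kinds add up to $-k_{n-1}\partial$. Hence
\[
\partial k_n+k_{n-1}\partial=\sum_{i=0}^n\big(Ef^i_n-Ef^{i+1}_n\big)
=Ef_n-\id\,.\qedhere
\]
\end{proof}

\section{Graded rings and the retraction}

Fix a commutative monoid $X$, written additively. An {\em $X$-graded ring} $B$
is a family of abelian groups $B_x$, $x\in X$, with biadditive products
$B_x\times B_{x'}\to B_{x+x'}$ that are associative and commutative and have a
unit in $B_0$. By an element of $B$ we mean an element of the disjoint union
of the $B_x$. These rings and their degree-preserving homomorphisms form a
category $\bCA^X$.

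Objects $Y$ of $\bCM/X$ will be written multiplicatively, and $|y|\in X$ will
denote the image of $y\in Y$. Linearization is the functor
\[
L:\bCM/X\to\bCA^X
\]
for which $(LY)_x$ is the free abelian group on $\{y\in Y:|y|=x\}$, with
product induced from $Y$. Its value on $X$ itself is the {\em graded monoid
ring} $\wZZ X$, whose basis element in degree $x$ we call $1_x$.

The two cotriples are as follows. The monoid $GY$ is the free commutative
monoid on symbols $[y]$, $y\in Y$. The ring $SB$ is the polynomial ring over
$\ZZ$ on symbols $[b]$, one for each element $b$ of $B$. A symbol has the
degree of the element it encloses, and the degree of a monomial is the sum of
the degrees of its factors. In both cases a morphism $g$ acts by
$[a]\mapsto[ga]$, and
\[
\epsilon[a]=a\,,\quad\delta[a]=[[a]]\,.
\]

Thus $LGY$ is the polynomial ring on the symbols $[y]$, $y\in Y$, while $SLY$
is the polynomial ring on the symbols $[b]$, where $b=\sum c_yy$ runs over the
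elements of $LY$. Define maps of graded rings by
\begin{align*}
\theta&:LGY\to SLY\,, & \theta[y]&=[y]\,,\\
\rho&:SLY\to LGY\,, & \rho\Big[\sum c_yy\Big]&=\sum c_y[y]\,.
\end{align*}
Both are natural in $Y$: for $g:Y\to Y'$, the two ways around the naturality
square send $[y]$ to $[gy]$ in the first case, and $[\sum c_yy]$ to
$\sum c_y[gy]$ in the second. Evaluation on the symbols also shows that
\begin{equation}\label{identities}
\rho\circ\theta=\id\,,\quad\epsilon\circ\theta=L\epsilon\,,\quad
L\epsilon\circ\rho=\epsilon\,.
\end{equation}
Starting from $\theta_{-1}=\rho_{-1}=\id_{LY}$, and using the components of
$\theta$ and $\rho$ at $G^nY$, define
\begin{align*}
\theta_n&=S\theta_{n-1}\circ\theta:LG^{n+1}Y\to S^{n+1}LY\,,\\
\rho_n&=\rho\circ S\rho_{n-1}:S^{n+1}LY\to LG^{n+1}Y\,.
\end{align*}

\begin{proposition}\label{retract}
Let $Y\in\bCM/X$, and let $E$ be any functor from $\bCA^X/LY$ to an abelian
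category. The maps $E\theta_n$ and $E\rho_n$ form chain maps
\[
\ch ELG_\bullet Y\rightleftarrows\ch ES_\bullet LY\,.
\]
The composite on the left complex is the identity, and the composite on the
right complex is chain homotopic to the identity.
\end{proposition}

\begin{proof}
We first check that $\theta_n$ and $\rho_n$ commute with the faces, and so in
particular lie over $LY$. For $d_0=\epsilon$, naturality of $\epsilon$ and
\eqref{identities} give
\begin{gather*}
d_0\circ\theta_n=\theta_{n-1}\circ\epsilon\circ\theta
=\theta_{n-1}\circ Ld_0\,,\\
Ld_0\circ\rho_n=\epsilon\circ S\rho_{n-1}=\rho_{n-1}\circ d_0\,.
\end{gather*}
For $j>0$ the face $d_j$ is $Sd_{j-1}$ or $Gd_{j-1}$, so induction on $n$ and
naturality of $\theta$ and $\rho$ give
\begin{gather*}
d_j\circ\theta_n=S(\theta_{n-2}\circ Ld_{j-1})\circ\theta
=\theta_{n-1}\circ Ld_j\,,\\
Ld_j\circ\rho_n=\rho\circ S(Ld_{j-1}\circ\rho_{n-1})=\rho_{n-1}\circ d_j\,.
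\end{gather*}
Next, $\rho_n\theta_n=\rho\circ S(\rho_{n-1}\theta_{n-1})\circ\theta=\id$ by
induction and \eqref{identities}. Finally, Lemma \ref{homotopy} applies to
$f_n=\theta_n\rho_n$.
\end{proof}

\begin{remark}{\em
The ring $LGY$ is the symmetric algebra on the graded abelian group $LY$, and
$\rho$ is its usual presentation as a quotient of a polynomial ring. So $\rho$
is an instance of the classical passage from the cotriple relative to sets to
the cotriple relative to modules; compare \cite{barr-composite,barr-beck}. It
splits naturally here because $LY$ comes with a natural basis.
}\end{remark}

\section{Commutative monoids}

It remains to describe the coefficients. The descriptions are standard
\cite{beck,leech,grillet-01,akm}, and we include the short verifications.

A {\em module} $N$ over an $X$-graded ring $A$ is a family of abelian groups
with biadditive, unital and associative actions
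$A_x\times N_{x'}\to N_{x+x'}$. A {\em right module} $M$ has instead actions
$M^{x+x'}\times A_x\to M^{x'}$. The group $M\tensor_AN$ is the quotient of
$\bigoplus_xM^x\tensor N_x$ by the relations $ma\tensor n=m\tensor an$.

A Beck module over $A$ is split by its zero section as $A\oplus N$, where the
ideal $N$ is an $A$-module. Its group law is additive and has the zero section
as unit, so it is $(a,m,n)\mapsto(a,m+n)$. This map is multiplicative exactly
when $N^2=0$. Thus Beck modules over $A$ amount to $A$-modules.

In a Beck module over the monoid $X$, the fibers $N_x$ are abelian groups and
the products $N_x\times N_{x'}\to N_{x+x'}$ are group homomorphisms. They
therefore have the form $(m,n)\mapsto x'_*m+x_*n$, where the additive operator
$x_*$ is the product with the zero of $N_x$. Since the zero section is a map
of monoids, $0_*=\id$ and $(x+x')_*=x_*x'_*$. Conversely, any such operators
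define a Beck module by the same formula. Setting $1_xn=x_*n$ identifies Beck
modules over $X$ with $\wZZ X$-modules. A {\em right Beck module} over $X$ is
by definition a similar system of operators $x^*:M^{x+x'}\to M^{x'}$, that is,
a right $\wZZ X$-module. Under these identifications $\Hom_X$ and $\tensor_X$
are $\Hom_{\wZZ X}$ and $\tensor_{\wZZ X}$.

By these descriptions, a map in $\bCM/X$ from $Y$ to a Beck module $N$ is a
function $y\mapsto Dy\in N_{|y|}$ with
\begin{equation}\label{leibniz-cm}
D(yy')=1_{|y|}\,Dy'+1_{|y'|}\,Dy\,.
\end{equation}
A map in $\bCA^X/A$ from $p:B\to A$ to $A\oplus N$ is an additive,
degree-preserving function $D:B\to N$ with
\begin{equation}\label{leibniz-ca}
D(bb')=p(b)\,Db'+p(b')\,Db\,.
\end{equation}
In both cases the unit condition $D1=0$ follows. So $\Ab_XY$ is the module
generated by symbols $Dy$ subject to \eqref{leibniz-cm}, and $\Ab_AB$ is the
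module generated by symbols $Db$ subject to additivity and \eqref{leibniz-ca}.

\begin{lemma}\label{ab}
The rule $Dy\mapsto Dy$ defines an isomorphism $\Ab_XY\iso\Ab_{\wZZ X}LY$,
natural in $Y\in\bCM/X$.
\end{lemma}

\begin{proof}
An additive degree-preserving function $LY\to N$ is freely determined by its
values on the basis $Y$. Both sides of \eqref{leibniz-ca} are biadditive, so
it holds if and only if it holds on this basis, where it reads
\eqref{leibniz-cm}. The two modules thus corepresent the same functor.
\end{proof}

We can now prove the theorem of Agrawalla, Khlaif and Miller.

\begin{theorem}\label{main}
Let $X$ be a commutative monoid, $M$ a right Beck module over $X$, and $N$ a
(left) Beck module over $X$. For every $n\geq0$ there is an isomorphism of
$\wZZ X$-modules
\[
HQ^{CM}_n(X)\iso HQ^{CA}_n(\wZZ X)\,,
\]
and there are isomorphisms of abelian groups
\begin{gather*}
HQ^{CM}_n(X;M)\iso HQ^{CA}_n(\wZZ X;M)\,,\\
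HQ_{CM}^n(X;N)\iso HQ_{CA}^n(\wZZ X;N)\,.
\end{gather*}
They are natural in $X$ and in the coefficients.
\end{theorem}

\begin{proof}
Take $Y=X$ and $E=\Ab_{\wZZ X}$ in Proposition \ref{retract}. The right complex
is $C(\wZZ X)$, and by Lemma \ref{ab} the left one is $C(X)$. So
\[
\Theta:C(X)\to C(\wZZ X)\,,\quad
Dw\mapsto D(\theta_nw)\quad\text{for } w\in G^{n+1}X\,,
\]
is a chain homotopy equivalence of complexes of $\wZZ X$-modules. It remains
one after applying the additive functors $M\tensor_{\wZZ X}-$ and
$\Hom_{\wZZ X}(-,N)$. This gives the three isomorphisms, naturally in $M$ and
$N$.

For naturality in $X$, let $\alpha:X\to X'$ be a homomorphism. The formulas
for $G$, $S$ and $L$ on morphisms apply equally to maps that carry degree $x$
to degree $\alpha x$, and so does our check that $\theta$ is natural. By
induction, $\theta_n$ commutes with the maps of resolutions induced by
$\alpha$. Denoting these again by $\alpha$, the induced maps $C(X)\to C(X')$
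and $C(\wZZ X)\to C(\wZZ X')$ are both given by
$1_x\,Dw\mapsto1_{\alpha x}\,D(\alpha w)$. Hence they commute with $\Theta$,
and so do the resulting maps on homology and cohomology.
\end{proof}

The last paragraph applies to $\rho$ as well. So the homotopy inverse of
$\Theta$ and the homotopy of Lemma \ref{homotopy} are also natural in $X$.
The same argument with trivial grading recovers the earlier result of Kurdiani
and Pirashvili over $\ZZ$.

\begin{corollary}[\cite{kurdiani-pirashvili}]
Let $V$ be a module over the ungraded monoid ring $\ZZ X$. Regard it as a right
or left Beck module over $X$ having $V$ in every degree. Then
\[
HQ^{CM}_n(X;V)\iso HQ^{CA}_n(\ZZ X;V)\,,\quad
HQ_{CM}^n(X;V)\iso HQ_{CA}^n(\ZZ X;V)\,.
\]
\end{corollary}

\begin{proof}
For a $\wZZ X$-module $N$, let $\Sigma N$ be the $\ZZ X$-module
$\bigoplus_xN_x$. By the definitions,
\[
V\tensor_{\wZZ X}N=V\tensor_{\ZZ X}\Sigma N\,,\quad
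\Hom_{\wZZ X}(N,V)=\Hom_{\ZZ X}(\Sigma N,V)\,.
\]
The second equality and the proof of Lemma \ref{ab} show that
$\Sigma\Ab_XY\iso\Ab_{\ZZ X}\ZZ Y$, naturally in $Y\in\bCM/X$. Proposition
\ref{retract}, with trivial grading monoid and $E=\Ab_{\ZZ X}$, now gives a
chain homotopy equivalence $\Sigma C(X)\to C(\ZZ X)$. Apply
$V\tensor_{\ZZ X}-$ and $\Hom_{\ZZ X}(-,V)$.
\end{proof}

\end{document}
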